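\documentclass[aps,prd,preprint,amsmath,amssymb]{revtex4}
\allowdisplaybreaks

\begin{document}

\title{Naumov-like Relations with Sterile Neutrinos and Non-standard Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neutrino oscillation amplitudes are rephasing-invariant quartets of the mixing matrix. For three neutrinos in ordinary matter, the effective CP-conserving quartets were recently shown to be linear combinations of the vacuum ones, with coefficients fixed by the masses and the matter potential. We extend this result to any number $n$ of sterile neutrinos and to non-standard interactions (NSI). For flavor-diagonal potentials and for generic NSI, every effective quartet is an explicit linear combination of the quartets in three reference media, however large $n$ is. For diagonal potentials the formula does not require unitarity. We then determine all linear relations of this kind within an appearance channel, for a class of potentials that includes terrestrial matter and generic NSI. It follows that three reference media are necessary for each CP-conserving quartet as soon as one sterile neutrino or a generic NSI is present. Exactly four relations per channel connect the vacuum to a single medium for these diagonal potentials, and none does for generic NSI.
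\end{abstract}

\maketitle

\section{Rephasing Invariants beyond Three Neutrinos}

Oscillation experiments are becoming precise enough to test the three-neutrino picture, and many of them operate in matter. It is therefore useful to know what becomes of the exact three-neutrino identities when that picture is enlarged.

Consider three active and $n\geq0$ sterile neutrinos, with a unitary mixing matrix $V$ of size $N=3+n$, and put $H=V\,{\rm diag}(m_i^2)\,V^\dagger$. In uniform matter, $2E$ times the Hamiltonian is
\begin{equation}
\widetilde H(A)=H+A\begin{pmatrix}\epsilon&0\\0&0\end{pmatrix}
=\widetilde V\,{\rm diag}(\lambda_i)\,\widetilde V^\dagger .
\label{H}
\end{equation}
Here $A=2\sqrt2\,G_{\rm F}N_eE$, the $\lambda_i=\widetilde m_i^2$ are the effective squared masses, and $\epsilon$ is a Hermitian $3\times3$ matrix. Ordinary matter has $\epsilon={\rm diag}(1-\eta,-\eta,-\eta)$ with $\eta=N_n/2N_e$~\cite{Wolfenstein}. Loop corrections split its $\mu$ and $\tau$ entries~\cite{Botella}, and non-standard interactions (NSI) can fill the whole matrix.

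By a \emph{medium} we mean a value of $A$ at fixed $\epsilon$. The vacuum is $A=0$, and antineutrinos give access to $-A$, since they evolve with $\widetilde H(-A)^*$. We assume non-degenerate eigenvalues in the media that are used.

Fix an appearance channel, that is, two different active flavors $\alpha$ and $\beta$, and call the third one $\gamma$. The quartets of this channel are
\begin{equation}
Q_{ij}(A)\equiv\widetilde V_{\alpha i}\widetilde V_{\beta j}\widetilde V^*_{\alpha j}\widetilde V^*_{\beta i}
\equiv{\cal R}_{ij}(A)+i{\cal J}_{ij}(A).
\end{equation}
With $\widetilde\Delta_{ji}=\lambda_j-\lambda_i$, they give
\begin{equation}
P(\nu_\beta\to\nu_\alpha)=-4\sum_{i<j}{\cal R}_{ij}\sin^2\frac{\widetilde\Delta_{ji}L}{4E}
-2\sum_{i<j}{\cal J}_{ij}\sin\frac{\widetilde\Delta_{ji}L}{2E}.
\end{equation}
A \emph{Naumov-like relation} among distinct media $A_0,\dots,A_m$ is an identity
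\begin{equation}
\sum_{r=0}^m\sum_{i,j}Z^{(r)}_{ij}\,Q_{ij}(A_r)=0
\label{def}
\end{equation}
whose coefficients may depend on $\epsilon$ and the $A_r$, but depend on $H$ only through the effective masses. Since $Q_{ji}=Q_{ij}^*$, this covers every linear combination of the ${\cal R}_{ij}$ and ${\cal J}_{ij}$.

The prototype is the Naumov relation for the three-flavor Jarlskog invariant~\cite{Naumov,HS}. Exact expressions for the CP-conserving quartets were obtained in Refs.~\cite{KTY,HSW}. Luo~\cite{Luo} showed that the three ${\cal R}_{ij}(A)$ of a channel follow from the three ${\cal R}_{ij}(0)$ through a composition matrix built from the masses and $A$. That work leaves sterile neutrinos, loop corrections and NSI open.

Beyond three flavors, the effective mixing can be computed from $H$ and the eigenvalues~\cite{Yasuda,Li,AP}, and several sum rules are known~\cite{Xing,Zhang,AP}. Wang and Zhou~\cite{WZ} found eleven independent matter invariants in the $3+1$ scheme and proved that no monomial invariant exists there. Lu~\cite{Lu} determined the algebra of polynomial matter invariants for diagonal potentials and any $N$, and treated NSI as deformations of it. These works classify quantities that are independent of $A$. Our question is whether the quartets of one channel still obey a closed linear law. We show that they do, and we find the least number of reference media that such a law needs.

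\section{Rephasing Invariants in Unitarity Polygons}

The numbers $S_i=\widetilde V_{\alpha i}\widetilde V^*_{\beta i}$ obey $\sum_iS_i=0$. They are the sides of a unitarity polygon, and $Q_{ij}=S_iS_j^*$. Define $D(z,A)=\det(z-\widetilde H)$ and
\begin{equation}
q(z,A)\equiv[{\rm adj}(z-\widetilde H)]_{\alpha\beta}=\sum_iS_i\,\pi_i(z),
\qquad \pi_i(z)\equiv\prod_{k\neq i}(z-\lambda_k).
\label{q}
\end{equation}
Then $S_i=q(\lambda_i,A)/\pi_i(\lambda_i)$, which is the adjugate formula used by Abdullahi and Parke~\cite{AP}. They also displayed the polynomial dependence of the adjugate on the potentials for three and four flavors. Because the polygon closes, $q$ has degree at most $n+1$ in $z$, and the coefficient of $z^{n+1}$ is
\begin{equation}
c_1(A)=\sum_i\lambda_iS_i=H_{\alpha\beta}+A\epsilon_{\alpha\beta}.
\label{c1}
\end{equation}

A rotation among the sterile flavors changes neither the $\lambda_i$ nor the $S_i$. We may therefore take the sterile block of $H$ to be ${\rm diag}(\sigma_1,\dots,\sigma_n)$. Let $H_{\rm a}$ be the active block, and let $b_k\in\mathbb C^3$ couple the $k$th sterile state to the active ones. Put
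\begin{equation}
s(z)=\prod_{k=1}^n(z-\sigma_k),\qquad
F(z)=z-H_{\rm a}-\sum_{k=1}^n\frac{b_kb_k^\dagger}{z-\sigma_k}.
\end{equation}
By the Schur complement formula, the active block of $(z-\widetilde H)^{-1}$ is $G=(F-A\epsilon)^{-1}$, and
\begin{equation}
D=s\,\det(F-A\epsilon),\qquad q=D\,G_{\alpha\beta}=s\,[{\rm adj}(F-A\epsilon)]_{\alpha\beta}.
\label{schur}
\end{equation}
Two facts follow for every $n$.

First, $D$ is cubic in $A$, with leading coefficient $-s\det\epsilon$. For invertible $\epsilon$, the spectra in any four media therefore determine $s$:
\begin{equation}
s(z)=-\frac1{\det\epsilon}\sum_{r=0}^3\frac{\prod_i[z-\lambda_i(A_r)]}{\prod_{r'\neq r}(A_r-A_{r'})}.
\label{s}
\end{equation}

Second, $q$ is quadratic in $A$, with leading coefficient $(\epsilon_{\alpha\gamma}\epsilon_{\gamma\beta}-\epsilon_{\alpha\beta}\epsilon_{\gamma\gamma})\,s$. This term can be cancelled with the help of Eq.~(\ref{c1}). Define
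\begin{equation}
\chi=\epsilon_{\gamma\gamma}-\frac{\epsilon_{\alpha\gamma}\epsilon_{\gamma\beta}}{\epsilon_{\alpha\beta}},
\label{chi}
\end{equation}
omitting the fraction when its numerator vanishes. Thus $\chi$ exists unless $\epsilon_{\alpha\beta}=0\neq\epsilon_{\alpha\gamma}\epsilon_{\gamma\beta}$. The polynomial
\begin{equation}
\hat q(z,A)\equiv q(z,A)+\chi A\,s(z)\,c_1(A)=\sum_{p=1}^{n+2}c_p(A)\,z^{n+2-p}
\label{qhat}
\end{equation}
has no $A^2$ term, so that
\begin{equation}
c_p(A)=u_p+Av_p
\label{line}
\end{equation}
with $u_p$ and $v_p$ independent of $A$.

By Eqs.~(\ref{q}) and (\ref{c1}), each $c_p$ is a linear combination of the sides, with coefficients fixed by the masses and the potential. Conversely,
\begin{equation}
S_i=\frac{\hat q(\lambda_i,A)-\chi A\,s(\lambda_i)\,c_1(A)}{\pi_i(\lambda_i)}.
\label{inverse}
\end{equation}
The $c_p$ are thus linear coordinates on the space of closed polygons, and in these coordinates matter moves the polygon along a straight line.

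For diagonal $\epsilon$, Eq.~(\ref{schur}) gives $\partial q/\partial A=\epsilon_{\gamma\gamma}\,sF_{\alpha\beta}$. Hence
\begin{equation}
\frac{\partial\hat q}{\partial A}=-\epsilon_{\gamma\gamma}\,s(z)\sum_{k=1}^n\frac{b_{k\alpha}b^*_{k\beta}}{z-\sigma_k}.
\label{slope}
\end{equation}
The right side has degree at most $n-1$, so $v_1=v_2=0$. The two coordinates of a unitarity triangle do not move, and each sterile neutrino adds one coordinate that does.

\section{Matter Effect}

Let $\epsilon$ be invertible and let $\chi$ exist. Choose three distinct reference media $A_1,A_2,A_3$, one of which may be the vacuum. For any number of sterile neutrinos, the quartets in any other medium $A$ are
\begin{equation}
Q_{ij}(A)=\sum_{r=1}^3\ell_r(A)\sum_{k,l}M^{(r)}_{ik}M^{(r)*}_{jl}\,Q_{kl}(A_r),
\label{main}
\end{equation}
where
\begin{equation}
\ell_r(A)=\prod_{r'\neq r}\frac{A-A_{r'}}{A_r-A_{r'}},\qquad
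M^{(r)}_{ik}=\frac{\pi_k^{(r)}(\lambda_i)-\chi\,(A-A_r)\,s(\lambda_i)\,\lambda_k^{(r)}}{\pi_i(\lambda_i)}.
\label{M}
\end{equation}
The quantities $\lambda^{(r)}_k$ and $\pi_k^{(r)}$ refer to $A_r$, while $\lambda_i$ and $\pi_i$ refer to $A$. By Eq.~(\ref{s}) with $A_0=A$, the coefficients involve only the potentials and the four spectra.

To prove Eq.~(\ref{main}), hold $A$ and the $\lambda_i$ fixed and consider
\begin{equation}
g_i(A')=\frac{\hat q(\lambda_i,A')-\chi A\,s(\lambda_i)\,c_1(A')}{\pi_i(\lambda_i)}.
\end{equation}
This function is linear in $A'$. Equation~(\ref{inverse}) gives $g_i(A)=S_i(A)$, while Eqs.~(\ref{q}), (\ref{c1}) and (\ref{qhat}) give $g_i(A_r)=\sum_kM^{(r)}_{ik}S_k(A_r)$. The product $g_ig_j^*$ is quadratic in $A'$, and its Lagrange interpolation through the three reference points is Eq.~(\ref{main}).

When $\chi$ is real, as it is for diagonal potentials, the CP-conserving and CP-violating parts separate. Using $\sum_l{\cal R}_{kl}=0$, we obtain
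\begin{align}
{\cal R}_{ij}(A)&=-\sum_r\ell_r(A)\sum_{k<l}\big(M^{(r)}_{ik}-M^{(r)}_{il}\big)\big(M^{(r)}_{jk}-M^{(r)}_{jl}\big)\,{\cal R}_{kl}(A_r),
\label{R}\\
{\cal J}_{ij}(A)&=\sum_r\ell_r(A)\sum_{k<l}\big(M^{(r)}_{ik}M^{(r)}_{jl}-M^{(r)}_{il}M^{(r)}_{jk}\big)\,{\cal J}_{kl}(A_r).
\label{J}
\end{align}

The disappearance amplitudes $Q_{ij}=|\widetilde V_{\alpha i}|^2|\widetilde V_{\alpha j}|^2$ obey a similar law. For $\beta=\alpha$ we have $\sum_kS_k=1$, and the $A^2$ coefficient of $q$ is $({\rm adj}\,\epsilon)_{\alpha\alpha}\,s$. Subtracting this term leaves a linear function of $A$, and the same proof applies. It gives Eq.~(\ref{main}) with the numerator of $M^{(r)}_{ik}$ replaced by $\pi^{(r)}_k(\lambda_i)+(A^2-A_r^2)({\rm adj}\,\epsilon)_{\alpha\alpha}\,s(\lambda_i)$.

We now return to appearance channels and ask whether fewer media could do. A degree count cannot settle this, because the effective masses carry much information about the mixing, and other coefficients might exploit it. We answer the question for two classes of invertible $\epsilon$:
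\begin{itemize}
\item[(i)] $\epsilon$ is diagonal and not proportional to the identity. This includes ordinary matter with $N_n\neq0,\,2N_e$.
\item[(ii)] $\epsilon_{\alpha\beta}\neq0$, and $\epsilon=U\,{\rm diag}(\epsilon_j)\,U^\dagger$ has distinct eigenvalues, with the three ratios $|U_{\alpha j}/U_{\beta j}|$ finite, nonzero and distinct. This is the case of generic NSI.
\end{itemize}
Put $d_1=d_2=0$ in class (i), and $d_p=1$ in all other cases. The rephasing invariant
\begin{equation}
C_{pp'}(A)\equiv c_pc_{p'}^*=u_pu_{p'}^*+A\,(v_pu_{p'}^*+u_pv_{p'}^*)+A^2\,v_pv_{p'}^*
\label{C}
\end{equation}
has degree at most $d_p+d_{p'}$ in $A$. By Eq.~(\ref{inverse}), any relation~(\ref{def}) can be rewritten as
\begin{equation}
\sum_{r=0}^m\sum_{p,p'}Y^{(r)}_{pp'}\,C_{pp'}(A_r)=0,
\label{Y}
\end{equation}
where the $Y^{(r)}_{pp'}$ again depend on $H$ only through the effective masses.

\medskip
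\noindent{\bf Completeness theorem.} \emph{Let $n\geq0$ and let $\epsilon$ belong to class (i) or (ii). Suppose that Eq.~(\ref{Y}) holds on a nonempty open set of matrices $H$. Its coefficients may be arbitrary functions of the effective masses at all values of $A$. Then, for generic $H$ in that set,}
\begin{equation}
\sum_{r=0}^mY^{(r)}_{pp'}\,A_r^k=0\qquad\text{\it for all }p,\ p'\text{ \it and }0\leq k\leq d_p+d_{p'}.
\label{complete}
\end{equation}
\emph{Conversely, Eq.~(\ref{complete}) implies Eq.~(\ref{Y}).}
\medskip

The converse is immediate from Eq.~(\ref{C}). For the direct statement, let $\mathbf u$ be the list of all $u_p$ and of those $v_p$ with $d_p=1$. Vary $H$ while keeping the whole polynomial $D(z,A)$ fixed. All effective masses, and hence all $Y^{(r)}_{pp'}$, then stay constant. We prove in the Appendix that, near a generic $H$, the entries of $\mathbf u\mathbf u^\dagger$ are linearly independent functions on this isospectral family. After Eq.~(\ref{C}) is inserted into Eq.~(\ref{Y}), the coefficient of each entry must therefore vanish. This is Eq.~(\ref{complete}).

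Equation~(\ref{complete}) is a Vandermonde system, so $Y^{(0)}_{pp'}$ can be nonzero only if $m\geq d_p+d_{p'}+1$. By Eq.~(\ref{inverse}), ${\cal R}_{ij}$ contains $C_{n+2,n+2}$ and ${\cal J}_{ij}$ contains $C_{n+1,n+2}$, with the respective coefficients
\begin{equation}
\frac1{\pi_i(\lambda_i)\,\pi_j(\lambda_j)},\qquad
\frac{\lambda_i-\lambda_j}{2i\,\pi_i(\lambda_i)\,\pi_j(\lambda_j)}.
\end{equation}
Neither vanishes for $i\neq j$. Expressing even one ${\cal R}_{ij}(A_0)$ therefore takes at least $2d_{n+2}+1$ reference media, and one ${\cal J}_{ij}(A_0)$ takes at least $d_{n+1}+d_{n+2}+1$. These bounds are listed in Table~\ref{tab}. All of them are attained, by Eq.~(\ref{main}) or by its shorter forms below.

\begin{table}[h]
\caption{The least number of reference media needed to express an effective quartet, and the number of independent real Naumov-like relations per channel between the vacuum and one medium.}
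\label{tab}
\begin{tabular}{llccc}
\hline
Potential & Sterile states & ~Media for ${\cal R}_{ij}$~ & ~Media for ${\cal J}_{ij}$~ & Vacuum--matter relations\\
\hline
Class (i) & $n=0$ & 1 & 1 & 4\\
Class (i) & $n=1$ & 3 & 2 & 4\\
Class (i) & $n\geq2$ & 3 & 3 & 4\\
Class (ii)~ & $n\geq0$ & 3 & 3 & 0\\
\hline
\end{tabular}
\end{table}

We discuss four scenarios in turn.

\begin{itemize}

\item three neutrinos with a diagonal potential

Here $s=1$ and $g_i$ is constant, by Eq.~(\ref{slope}). Equations~(\ref{R}) and (\ref{J}) then hold with the vacuum as the only reference and $\ell_1=1$. If $k'$ is the index other than $k$ and $l$, then
\begin{equation}
M_{ik}-M_{il}=\frac{(m_k^2-m_l^2)(\lambda_i-m_{k'}^2-\epsilon_{\gamma\gamma}A)}{\pi_i(\lambda_i)}.
\end{equation}
For $\epsilon={\rm diag}(1,0,0)$, Eq.~(\ref{R}) reduces to the nine relations of Ref.~\cite{Luo}. Loop corrections and diagonal NSI change only the $\lambda_i$ and the shift $\epsilon_{\gamma\gamma}A$.

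\item sterile neutrinos with a potential of class (i)

A relation between two media can involve only the $C_{pp'}$ with $p,p'\leq2$. Expanding Eq.~(\ref{qhat}) gives
\[
c_2+c_1\,{\rm tr}H=\sum_i\big[\lambda_i^2-(\epsilon_{\alpha\alpha}+\epsilon_{\beta\beta})A\lambda_i\big]S_i .
\]
The four resulting relations state that the following sums are independent of $A$:
\begin{equation}
\sum_{i<j}\widetilde\Delta_{ji}^2\big[\lambda_i+\lambda_j-(\epsilon_{\alpha\alpha}+\epsilon_{\beta\beta})A\big]^k\,{\cal R}_{ij}\quad(k=0,1,2),
\qquad\sum_{i<j}\widetilde\Delta_{ji}^3\,{\cal J}_{ij}.
\label{four}
\end{equation}
Their constancy also follows from the known invariance of the off-diagonal entries of $\widetilde H$~\cite{AP,Lu}. What the theorem adds is that there is no fifth relation. For $n=0$ the four sums determine all the quartets of the channel. For $n\geq1$ no quartet is a linear combination of them.

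In the $3+1$ scheme the only quadratic invariant is $C_{33}$, which drops out of ${\cal J}_{ij}$. Thus ${\rm Im}(g_ig_j^*)$ is linear in $A'$, and Eq.~(\ref{J}) holds with two reference media and linear weights $\ell_r$. For example, the CP-violating quartets of antineutrinos in matter follow linearly from those of neutrinos in matter and in vacuum.

\item generic NSI

In class (ii) every $d_p$ equals one. No nontrivial Naumov-like relation connects fewer than four media, even for $n=0$. Equation~(\ref{main}) connects exactly four. The phase of $\chi$, which is itself rephasing invariant, mixes the ${\cal R}_{kl}$ with the ${\cal J}_{kl}$.

\item non-unitary mixing and the remaining potentials

Let $V$ now be any $3\times N$ matrix, with rows $V_e,V_\mu,V_\tau$. In the mass basis the Hamiltonian is~\cite{Antusch}
\[
\widetilde H_{\rm m}={\rm diag}(m_i^2)+AV^\dagger\epsilon V=W\,{\rm diag}(\lambda_i)\,W^\dagger,
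\]
and $\widetilde V=VW$. Then
\begin{equation}
q\equiv\sum_iS_i\,\pi_i(z)=-\det\begin{pmatrix}z-\widetilde H_{\rm m}&V_\beta^\dagger\\V_\alpha&0\end{pmatrix}.
\end{equation}
Adding multiples of the last row removes the terms $\epsilon_{\rho\rho'}V_\rho^\dagger V_{\rho'}$ with $\rho'=\alpha$. Adding multiples of the last column removes those with $\rho=\beta$. The remaining potential has rank at most two, and the degree of $q$ in $A$ cannot exceed this rank.

For diagonal $\epsilon$, only $A\epsilon_{\gamma\gamma}V_\gamma^\dagger V_\gamma$ remains, so $q$ is linear in $A\epsilon_{\gamma\gamma}$. The proof of Eq.~(\ref{main}) then works with $\chi$ replaced by zero, and it needs neither unitarity nor an invertible $\epsilon$. The media may even differ in composition, provided that one interpolates in $A\epsilon_{\gamma\gamma}$ and its three reference values are distinct.

For arbitrary Hermitian $\epsilon$, the same choice $\chi=0$ makes $g_ig_j^*$ at most quartic. Equation~(\ref{main}) then holds with five reference media. This covers every potential excluded above.

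\end{itemize}

\section{Summary}

In suitable coordinates, fixed by the effective masses, a unitarity polygon moves along a straight line as the matter potential grows. For three neutrinos and a diagonal potential it stays at rest. This explains why the vacuum alone suffices in the Naumov relation and in the composition law of Ref.~\cite{Luo}.

With sterile neutrinos or generic NSI the polygon moves, and the composition law becomes Eq.~(\ref{main}). It uses three reference media for any number of sterile states. For potentials of classes (i) and (ii), Eq.~(\ref{complete}) gives all Naumov-like relations, so the numbers in Table~\ref{tab} cannot be lowered. This remains true on any open region of parameter space, including one with arbitrarily small active--sterile mixing.

The classification concerns homogeneous linear relations within one appearance channel in uniform matter. We have not classified nonlinear relations or those that mix channels, and we do not claim that five media are necessary for the remaining potentials.

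\appendix

\section{Linear independence of the invariants at fixed effective masses}

We prove the independence statement used in the completeness theorem by induction on $n$. Every nonempty open set contains an $H$ with distinct $\sigma_k$. We therefore fix distinct $\sigma_1,\dots,\sigma_n$ and vary $H_{\rm a}$ and the $b_k$. The eigenvalues of $\epsilon$ are denoted by $\epsilon_j$, and $(j,k,l)$ denotes a permutation of $(1,2,3)$.

\subsection{Reduction to a single point}

Let ${\cal D}_n$ be the real affine space of polynomials
\[
s(z)\prod_j(z-\epsilon_jA)+{\rm span}\big\{z^n(z-\epsilon_jA)(z-\epsilon_kA);\ \ z^aA^{a'}\text{ with }a'\leq2,\ a+a'\leq n+1\big\}.
\]
Then $D\in{\cal D}_n$. To see this, expand the determinant in a basis where $\epsilon$ is diagonal. The product of the diagonal entries lies in ${\cal D}_n$. Every other nonzero term omits at least two diagonal entries, at least one of them active.

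Call $H$ \emph{good} if two conditions hold:
\begin{itemize}
\item[(a)] the map $H\mapsto D\in{\cal D}_n$ has surjective differential at $H$;
\item[(b)] the entries of $\mathbf u\mathbf u^\dagger$ are linearly independent over $\mathbb C$ on every neighborhood of $H$ in the level set of this map.
\end{itemize}

If one $H$ is good, then all $H$ in an open dense set are good. Indeed, by (a) some maximal minor of the Jacobian is nonzero. Cramer's rule then gives coordinate vector fields along the level sets whose components are rational in $H$. Analytic functions are linearly independent near a point exactly when some square matrix of their derivatives there is nonsingular. By (b), one such determinant is nonzero at the good point. It is a rational function of $H$, so both it and the minor are nonzero on an open dense set.

It therefore suffices to find one good point for each $n$.

\subsection{Dependence on three phases}

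Call a $3\times3$ matrix $T$ \emph{admissible} if the ratios $|T_{\alpha j}/T_{\beta j}|$ are finite, nonzero and distinct. Consider a vector-valued function
\begin{equation}
f=f_0+\sum_{j\neq k}T_{\alpha j}T^*_{\beta k}\,e^{i(\phi_j-\phi_k)}\,e_{jk},\qquad e_{kj}=e_{jk}^*,
\label{f}
\end{equation}
where $T$ is admissible and the vectors $f_0$ and $e_{jk}$ do not depend on the phases. In $f^*$, the coefficient of $e^{i(\phi_j-\phi_k)}$ is $T_{\beta j}T^*_{\alpha k}e_{jk}$. Suppose that
\begin{equation}
B(f,f^*)+\Lambda(f)+\Lambda'(f^*)+{\rm const}=0
\label{rel}
\end{equation}
on an open set of phases, with $B$ bilinear and $\Lambda,\Lambda'$ linear. Every Fourier coefficient must vanish, which has three consequences.

\begin{itemize}
\item[(F1)] The mode $2(\phi_j-\phi_k)$ gives $B(e_{jk},e_{jk})=0$.

\item[(F2)] If $B$ is antisymmetric, the mode $2\phi_1-\phi_2-\phi_3$ has the coefficient
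\[
T_{\alpha1}T_{\beta1}\,(T_{\beta2}T_{\alpha3}-T_{\beta3}T_{\alpha2})^*\,B(e_{12},e_{13}).
\]
The prefactor is nonzero, so $B(e_{12},e_{13})=0$.

\item[(F3)] If $B=0$, the mode $\phi_j-\phi_k$ gives $\Lambda_{jk}(e_{jk})=0$, where
\[
\Lambda_{jk}=T_{\alpha j}T^*_{\beta k}\,\Lambda+T_{\beta j}T^*_{\alpha k}\,\Lambda' .
\]
The map $(\Lambda,\Lambda')\mapsto(\Lambda_{jk},\Lambda_{kj})$ has determinant $|T_{\alpha j}T_{\beta k}|^2-|T_{\beta j}T_{\alpha k}|^2\neq0$. Hence $\Lambda$ and $\Lambda'$ vanish on any vector on which both $\Lambda_{jk}$ and $\Lambda_{kj}$ vanish.
\end{itemize}
We shall also use the fact that a quadratic form on a plane is zero if it vanishes in three different directions.

\subsection{Three neutrinos}

For $n=0$ and diagonal $\epsilon$, the list $\mathbf u$ consists of $u_1=H_{\alpha\beta}$ and $u_2=H_{\alpha\gamma}H_{\gamma\beta}-H_{\alpha\beta}H_{\gamma\gamma}$.

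\emph{Class (i) with a double eigenvalue.} Label the flavors so that $\epsilon_1\neq\epsilon_2=\epsilon_3$, and put $y=z-\epsilon_2A$. Then
\[
H=\begin{pmatrix}h&a^\dagger\\a&K\end{pmatrix},\qquad
D=\det(y-K)\,\big[z-\epsilon_1A-h-a^\dagger(y-K)^{-1}a\big].
\]
Choose $a$ and $Ka$ linearly independent. The polynomial $D$ smoothly determines five independent functions of $H$: the entry $h$, the two eigenvalues of $K$, and the squared moduli of the components of $a$ along its eigenvectors. Since $\dim{\cal D}_0=5$, condition (a) holds. The level set contains all $U(2)$ rotations of the flavors 2 and 3.

In the channel $(1,2)$ these rotations give $u_1=a^\dagger\psi$ and $u_2=a^\dagger(K-{\rm tr}K)\psi$, where $\psi$ is an arbitrary unit vector. These linear forms are independent, so their four products are independent. The other channels containing flavor 1 follow by relabeling or complex conjugation.

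In the channel $(2,3)$ we have $u_1=K_{23}$ and $u_2+hu_1=(aa^\dagger)_{23}$. The Pauli vectors of $K$ and $aa^\dagger$ are independent. Passing to an orthonormal basis of their plane, the products span the functions $1-\hat n_1^2$, $1-\hat n_2^2$, $\hat n_1\hat n_2$ and $\hat n_3$. Here $\hat n$ is the Bloch vector of the rotated flavor 2. These four functions are independent on any open part of the sphere, so (b) holds.

\emph{Distinct eigenvalues.} Let $h_{jk}$ be the entries of $H$ in the eigenbasis of $\epsilon$, and put
\[
x_j=z-\epsilon_jA-h_{jj},\qquad y_l=|h_{jk}|^2,\qquad \rho+i\omega=h_{12}h_{23}h_{31}.
\]
Then $D=x_1x_2x_3-\sum_jy_jx_j-2\rho$. For $\omega\neq0$, the $h_{jj}$, the $y_j$, $\rho$ and two phases are local coordinates. The $h_{jj}$ control the three quadratic terms of $D$, while $y_j$ and $\rho$ control the coefficients of $1$, $z$ and $A$. This proves (a).

The level set is parametrized by the rephasings $h_{jk}\to e^{i(\phi_j-\phi_k)}h_{jk}$ and by one real variable $t$:
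\[
y_j\to y_j+\kappa_jt,\qquad\rho\to\rho+\frac t2\sum_j\kappa_jh_{jj},
\]
where $\kappa_1=\epsilon_2-\epsilon_3$ and cyclically. Since $\omega^2=y_1y_2y_3-\rho^2$ has degree exactly three in $t$, the function $\omega(t)$ is not rational. For a generic starting point, $\rho(t)$ and $y_3(t)$ are linearly independent, and so are $y_2(t)$ and $y_3(t)$.

In class (i), take $(\alpha,\beta,\gamma)=(1,2,3)$. The products of $u_1$ and $u_2+h_{33}u_1$ with their conjugates are $y_3$, $\rho\pm i\omega$ and $y_1y_2$. Since $y_1y_2$ is quadratic in $t$, these are independent, and (b) holds.

In class (ii), $v_1=\epsilon_{\alpha\beta}$ is a nonzero constant. The other three entries of $\mathbf u$ are linear coordinates of
\[
f=u_1(z-\chi A)+u_2+v_2A\ \in\ {\rm span}\{1,z,A\},
\]
which is the part of $q$ of total degree at most one. A linear relation among the entries of $\mathbf u\mathbf u^\dagger$ thus has the form~(\ref{rel}). Writing the adjugate in the eigenbasis of $\epsilon$ shows that $f$ has the form~(\ref{f}), with $T=U$ and
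\[
e_{jk}=h_{jk}x_l+h_{jl}h_{lk}=h_{jk}(x_l+\xi_{jk}),\qquad \xi_{jk}=\frac{\rho\mp i\omega}{y_l}.
\]
The upper sign applies to cyclic $(j,k,l)$.

Since $\xi_{jk}$ varies with $t$, (F1) makes the symmetric part of $B$ vanish on the pairs $(1,1)$, $(1,x_l)$ and $(x_l,x_l)$. It therefore descends to the plane of linear polynomials modulo constants. There it vanishes in three directions, so it is zero. Now (F2) gives
\[
B(x_3,x_2)+\xi_{13}\,B(x_3,1)+\xi_{12}\,B(1,x_2)=0 .
\]
The coefficient of $\omega$ must vanish separately, and $y_2/y_3$ is not constant. Hence all three values of $B$ are zero, and $B=0$. Finally, as $t$ varies, the vectors $e_{jk}$ span the plane of $x_l$ and $1$, and so do the vectors $e_{kj}$. By (F3), $\Lambda=\Lambda'=0$, and the constant vanishes as well. This proves (b).

\subsection{Adding one sterile neutrino}

Assume that good points are dense for $n$ sterile states. Add a sterile state with diagonal entry $\sigma=\sigma_{n+1}$ and coupling $\sqrt\delta\,b$, where $\delta>0$. This replaces $F$ by $F-\delta\,bb^\dagger/(z-\sigma)$. The rank-one update formulas for the determinant and the inverse give the exact expressions
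\begin{align}
D'&=(z-\sigma)D-\delta\,D\;b^\dagger Gb,\nonumber\\
q'&=(z-\sigma)q+\delta\,D\,\big[(Gb)_\alpha(b^\dagger G)_\beta-G_{\alpha\beta}\,b^\dagger Gb\big].
\label{update}
\end{align}

\emph{Coordinates.} Let ${\cal E}_n$ be the space of polynomials
\[
\sum_p(u_p+Av_p)\,z^{n+2-p}-\chi A\,s(z)\,(u_1+Av_1),
\]
with the entries of $\mathbf u$ as free complex coordinates. By Eq.~(\ref{qhat}), $q\in{\cal E}_n$. We have
\begin{align*}
{\cal D}_{n+1}&=(z-\sigma){\cal D}_n\oplus{\rm span}\{1,A,A^2\},\\
{\cal E}_{n+1}&=(z-\sigma){\cal E}_n\oplus{\rm span}\{1,A\},
\end{align*}
because in each line the right side is contained in the left and has the same dimension.

We may therefore describe $D'$ and $q'$ by their quotients and remainders on division by $z-\sigma$, and divide the remainders by $\delta$. At fixed $\delta>0$ this is a constant invertible change of coordinates, which affects neither (a) nor (b). By Eq.~(\ref{update}), the new coordinates are polynomial in $\delta$. At $\delta=0$ they become $(D,\varphi)$ and $(\mathbf u,f)$, where
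\[
\varphi(A)=D'(\sigma,A)/\delta,\qquad f(A)=q'(\sigma,A)/\delta
\]
do not depend on $\delta$. We first verify (a) and (b) at $\delta=0$.

\emph{Choice of the point.} Consider the positive matrices $(TT^\dagger)^{-1}$ with $T$ admissible and $T^\dagger\epsilon T={\rm diag}(\theta_j)$, the $\theta_j$ being distinct. They form an open set, since simple generalized eigenvectors vary continuously.

This set is not empty. In class (ii), take $T=U$. In class (i), take $T=\exp(t\,\epsilon^{-1}\Omega)$, with $\Omega$ anti-Hermitian and all its off-diagonal entries nonzero. Then $T^\dagger\epsilon T=\epsilon$. For small $t>0$ the three ratios are of order $1/t$, $t$ and $1$, so $T$ is admissible. Rescaling its columns makes the $\theta_j$ distinct.

Varying $H_{\rm a}$ translates $F(\sigma)$ arbitrarily. By density we can thus choose a good $H$ with $F(\sigma)$ in this set. Near that point $T$ can be taken analytic in $H$, and
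\[
G(\sigma,A)=T\,{\rm diag}\Big(\frac1{1-A\theta_j}\Big)\,T^\dagger,\qquad
D(\sigma,A)=D_0\prod_j(1-A\theta_j),
\]
where $D_0=s(\sigma)\det F(\sigma)\neq0$. Write $(T^\dagger b)_j=\zeta_je^{i\phi_j}$, and choose $b$ with all $\zeta_j>0$.

\emph{Condition (a).} Equation~(\ref{update}) gives
\[
\varphi(A)=-D_0\sum_j\zeta_j^2\prod_{k\neq j}(1-A\theta_k).
\]
The three quadratics in this sum are independent. The map $(H,b)\mapsto(D,\varphi)$ therefore has surjective differential. On its level set, $H$ runs over its own isospectral family, $D_0$, $\theta_j$ and $\zeta_j$ are constant, and the three phases $\phi_j$ are free.

\emph{Condition (b).} Equation~(\ref{update}) also shows that $f$ has the form~(\ref{f}), with
\[
e_{jk}=e_{kj}=D_0\,\zeta_j\zeta_k\,(1-A\theta_l).
\]
These vectors give three different directions in the plane ${\rm span}\{1,A\}$. Suppose that constant bilinear forms satisfy
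\[
B(f,f^*)+B_1(f,\mathbf u^*)+B_2(\mathbf u,f^*)+B_0(\mathbf u,\mathbf u^*)=0
\]
on the level set. At fixed $H$ this is Eq.~(\ref{rel}). By (F1) the symmetric part of $B$ vanishes, and by (F2) so does the antisymmetric part. By (F3), $B_1(\cdot,\mathbf u^*)=0$ and $B_2(\mathbf u,\cdot)=0$ throughout the family of $H$.

The entries of $\mathbf u$ are linearly independent on that family, since their products are. Hence $B_1=B_2=0$. The induction hypothesis then gives $B_0=0$.

\emph{Passing to $\delta>0$.} By the implicit function theorem, the level sets through the chosen $(H,b)$ are parametrized by one fixed ball, analytically in its coordinates and in $\delta$. Independence at $\delta=0$ means that the products, evaluated at suitable points of the ball, form a nonsingular matrix. For small $\delta>0$ this matrix stays nonsingular and the differential stays surjective. By analyticity, independence on the ball implies independence on each open part of it.

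We have thus found a good point with $n+1$ sterile neutrinos. This completes the induction and the proof of the completeness theorem.

\end{document}
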